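\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{observation}[theor]{Observation}
\newtheorem{termin}[theor]{Terminology and notation}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mbF}{\mathbf{F}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbP}{\mathbf{P}}
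\newcommand{\mbR}{\mathbf{R}}
\newcommand{\Forb}{\mathbf{Forb}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\title[Undecidability of limit laws]{Undecidability of limit laws for graphs\\ with one forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Forb(\mcH)$ be the set of labelled graphs that have no subgraph isomorphic to $\mcH$.
We prove that no algorithm can decide, given a graph $\mcH$, whether $\Forb(\mcH)$ has a
first-order limit law, or whether it has a zero-one law.
More precisely, from any Turing machine we compute an integer $l$ and a graph $\mcH$ with the
following properties. If the machine does not halt, then almost every $\mcH$-free graph can be
divided into $l$ parts, each inducing a graph of maximum degree at most~1, and $\Forb(\mcH)$ has a
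zero-one law. If the machine halts, then such graphs form an exponentially small proportion of the
$\mcH$-free graphs, and $\Forb(\mcH)$ has no limit law.
Consequently the typical structure of $\mcH$-free graphs cannot be determined algorithmically either.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

\noindent
Glebskii, Kogan, Liogonkii and Talanov \cite{Gleb}, and independently Fagin \cite{Fag}, showed that
a first-order property of graphs holds either for almost all finite graphs or for almost none.
Much of the later work on the subject asks what remains of this when the graphs are subject to a constraint.
For each $n$, let $\mbK_n$ be a nonempty set of graphs on $[n]=\{1,\ldots,n\}$, and let
$\mbK=\bigcup_n\mbK_n$. The class $\mbK$ has a {\em limit law} if every first-order sentence holds in a
proportion of $\mbK_n$ that converges as $n\to\infty$. It has a {\em zero-one law} if, in addition,
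all the limits are 0 or 1.

The constraint studied here is the absence of one subgraph.
We write $\Forb_n(\mcH)$ for the set of graphs on $[n]$ with no subgraph, induced or not, isomorphic
to $\mcH$. We write $\mbP_n(l,d)$ for the set of graphs on $[n]$ whose vertices can be divided into
$l$ parts that induce graphs of maximum degree at most $d$.
Extending a theorem of Erd\H{o}s, Kleitman and Rothschild \cite{EKR}, Kolaitis, Pr\"omel and Rothschild
\cite{KPR} proved that almost all graphs without an $(l+1)$-clique lie in $\mbP(l,0)$, and they deduced
a zero-one law. Hundack, Pr\"omel and Steger \cite{HPS} showed that if $\mcH$ has chromatic number $l+1$ and
a colour-critical vertex, then almost all $\mcH$-free graphs lie in $\mbP(l,d)$ for an explicit $d$.
Koponen \cite{Kop} proved a limit law for every $\mbP(l,d)$ and used it to obtain one for $\Forb(\mcH)$
whenever $\mcH$ is a complete $(l+1)$-partite graph, $l\geq2$, with a part of size one.
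We need the following case of her results.

\begin{theor}\label{koponen}\cite{Kop}
For every $l\geq1$, $\mbP(l,1)$ has a zero-one law.
\end{theor}

\noindent
A stated aim of \cite{Kop} was to help locate the dividing line between classes with and without a
limit law, and that article points to the structure theorems of Balogh, Bollob\'as and Simonovits
\cite{BBS} as a tool for treating other graphs $\mcH$.
In the results above the answer is read off from $\mcH$ by a finite computation.
Our main theorem shows that in general no criterion of this kind exists.

\begin{theor}\label{main}
There is an algorithm which, given a Turing machine $M$, produces an integer $l\geq2$, a graph $\mcH$
with chromatic number $l+1$ and an explicit real number $\kappa_1>1$, such that
$\mbP(l,1)\subseteq\Forb(\mcH)$ and the following hold.
\begin{itemize}
\item[(i)] If $M$ does not halt, then $|\mbP_n(l,1)|\big/|\Forb_n(\mcH)|\to1$ as $n\to\infty$, and
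$\Forb(\mcH)$ has a zero-one law.
\item[(ii)] If $M$ halts, then $|\Forb_n(\mcH)|=|\mbP_n(l,1)|\cdot\kappa_1^{\,n+o(n)}$, and
$\Forb(\mcH)$ has no limit law.
\end{itemize}
\end{theor}

\begin{cor}\label{maincor}
(i) No decidable set of graphs contains every $\mcH$ for which $\Forb(\mcH)$ has a zero-one law and omits
every $\mcH$ for which $\Forb(\mcH)$ has no limit law.\\
(ii) The set of $\mcH$ for which $\Forb(\mcH)$ has a limit law is not recursively enumerable.
The same is true for the zero-one law.\\
(iii) It is undecidable, given $\mcH$ and $l$, whether almost all $\mcH$-free graphs lie in $\mbP(l,1)$.
Moreover, no algorithm approximates
$\lim_{n\to\infty}\big(|\Forb_n(\mcH)|/|\mbP_n(l,1)|\big)^{1/n}$ to a requested precision, even when it is
promised that the limit exists and is finite.\\
(iv) There is a graph $\mcH$ such that ZFC proves that $\Forb(\mcH)$ has a limit law if and only if ZFC is
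consistent.
\end{cor}

\noindent
Undecidability has appeared before in connection with limit laws, for example in the work of
Compton, Henson and Shelah \cite{CHS} and in that of M\"uller and Noy \cite{MN} on perfect graphs.
There one fixes a class and asks about a given sentence, whereas here the input is the forbidden graph.
Li and Liu \cite{LL} recently proved that exact questions about the Tur\'an density of a single
3-uniform hypergraph are undecidable. For graphs the Tur\'an density depends only on the chromatic number,
and so does the limit of $n^{-2}\log|\Forb_n(\mcH)|$ \cite{EFR}.
The computation must therefore be placed in a lower order term.

We do this by letting two kinds of $\mcH$-free graphs compete. The first kind is $\mbP(l,1)$.
In a graph of the second kind, half of the parts are independent sets. Each remaining part consists of a
matching and about $\sqrt n$ `hubs', and each matched vertex may be joined to one hub, or to both ends of an
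edge in an auxiliary graph on the hubs. Hubs are never adjacent, which is what limits their number.
The numbers of graphs of the two kinds agree up to a factor $e^{O(n)}$, and the winner is decided by how
dense the auxiliary graph can be. This density is uncomputable, as we deduce from the theorem by which
Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} refuted the Aldous--Lyons conjecture.
(Lyons, Terlov and Vidny\'anszky \cite{LTV} have used the same theorem to show that the regularity lemma for
bounded degree graphs is ineffective.)
When the second kind wins, typical graphs have small definable sets on which all binary relations are
definable. Convergence then fails by a diagonal argument of the type used in \cite{CHS,SS}.

The plan is as follows. Section~\ref{density} treats the density problem for the auxiliary graphs.
In Section~\ref{forbidden} we construct $\mcH$ and count the two kinds of graphs.
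Section~\ref{decompositions} describes a partition of a typical $\mcH$-free graph, starting from \cite{BBS}.
In Section~\ref{counting} we obtain upper bounds that match the lower bounds, and prove part~(i) of
Theorem~\ref{main}. Section~\ref{extension} establishes extension properties when $M$ halts, and
Section~\ref{failure} uses them to finish the proof.

\begin{termin}
Graphs are finite, undirected and without loops, and $v\sim w$ means that $v$ and $w$ are adjacent.
Sentences are first-order, in the language with adjacency and equality; see \cite{EF} for background.
Turing machines are run on the empty input.
A graph is {\em $\mbA$-free} if it has no subgraph isomorphic to a member of $\mbA$.
A {\em cherry} is a path with three vertices, and its {\em centre} is the middle vertex.
`Disjoint' means vertex disjoint. Two sets are {\em completely joined} if all edges between them are present.
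A {\em matching on} a set is a graph on that set with maximum degree at most 1.
The number of matchings on a set of size $k$ is $\mat(k)=(k/e)^{k/2}e^{o(k)}$.

Partitions are ordered and have $l$ parts $V_1,\ldots,V_l$. An edge inside a part is an {\em inner edge}, and
any other edge is a {\em cross edge}. The inner edges form the {\em inner graph}, and degrees in it are
{\em inner degrees}. Logarithms are natural, $n$ is always assumed to be large, and we omit inessential
rounding.
\end{termin}

\section{Edge density in graphs of bounded degree}\label{density}

\noindent
In this section we turn the halting problem into a question about the number of edges in graphs that avoid
finitely many connected subgraphs.

\begin{defin}
A {\em test} consists of a finite set $S$, a finite set $W$ of words in the elements of $S$ and their inverses,
and a set $\mbD$ of subsets of $W$. If the free group on $S$ acts on a finite nonempty set $X$, then
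$x\in X$ {\em passes} the test if $\{w\in W: wx=x\}\in\mbD$.
\end{defin}

\begin{fact}\label{al}\cite{BCLV,BCV}
From a Turing machine $M$ one can compute a test and a rational number $0<\lambda<1$ such that:
\begin{itemize}
\item[(i)] if $M$ halts, then in some action on a finite nonempty set every point passes;
\item[(ii)] if $M$ does not halt, then in every action on a finite nonempty set $X$ at least $\lambda|X|$ points
do not pass.
\end{itemize}
\end{fact}

\noindent
This is the reduction in Section~7 of \cite{BCLV}, whose main ingredient (Theorem~7.4 there) is proved in
\cite{BCV}. The tests of \cite{BCLV} are probability distributions on finitely many conditions of the above
form. To obtain our version, let a point pass if it meets all conditions that have positive probability.

\begin{observation}\label{nofixed}
We may assume that no generator fixes a point in the action of Fact~\ref{al}~(i).
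To see this, add a generator $g_0$ and replace each $g\in S$ by $gg_0^{-1}$ in all words.
An action of the larger group induces, through this substitution, an action of the original group with the
same passing points, so (ii) is preserved. For (i), replace $X$ by $X\times\mathbb{Z}_2$, where
$g(x,i)=(gx,i+1)$ for $g\in S$ and $g_0(x,i)=(x,i+1)$.
\end{observation}

\begin{lem}\label{gap}
From $M$ one can compute integers $d\geq3$ and $L\geq20$, a finite set $\mbA$ of connected graphs that contains
the star $\mcK_{1,d+1}$, and rational numbers $1\leq\rho_0<\rho_1$, such that
\begin{equation}\label{straddle}
\rho_0^2\ <\ (L-1)\log2\ <\ \rho_1^2
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] Every $\mbA$-free graph with $k$ vertices has at most $(\rho_1-1)k$ edges. If $M$ halts, then
equality holds for some $\mbA$-free graph with $k>0$.
\item[(ii)] If $M$ does not halt, then every $\mbA$-free graph with $k$ vertices has at most $(\rho_0-1)k$ edges.
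\end{itemize}
\end{lem}

\begin{proof}
Take the test of Observation~\ref{nofixed}, with generators $g_1,\ldots,g_p$. Let $r$ be the largest length of a
word in $W$, and put $r_0=3r+2$ and $c_0=(2p+1)^{r_0+1}$.
Let $\mcS$ be a disjoint union of $p$ stars, where the $i$th star has centre $a_i$ and a set $B_i$ of $i+1$ leaves,
and let $p_0$ be the number of vertices of $\mcS$.
Let $d>2p_0+2p+2$; we choose $d$ at the end.
Let $\mcB$ be the complete graph on $d+1$ vertices with the edges of a copy of $\mcS$ removed.

Consider any graph $\mcY$ of maximum degree at most $d$. A {\em block} is a set $U$ of vertices that induces a copy of
$\mcB$. The stars have different sizes, so the vertices $a_i(U)$ and the sets $B_i(U)$ are well defined.
Each vertex of a block has at least $d-p-1$ neighbours in it. Hence two blocks $U,U'$ that meet share at least
$d-2p-2>2p_0$ vertices. One of these is adjacent to all other vertices of $U\cup U'$, so $U=U'$.
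Thus distinct blocks are disjoint.

Write $g_iU=U'$ if $U'\neq U$ and $a_i(U)$ is adjacent to all of $B_i(U')$.
The vertex $a_i(U)$ has at most $i+1$ neighbours outside $U$, and each member of $B_i(U')$ has at most one
neighbour outside $U'$. So $g_i$ is a partial injection on the set of blocks.
Call a block $U$ {\em good} if each $w\in W$ can be applied to $U$ letter by letter and $\{w\in W:wU=U\}\in\mbD$.
Call a vertex good if it lies in a good block. Blocks have diameter 2, so whether $v$ is good depends only on the
rooted subgraph induced by the ball of radius $r_0$ around $v$.

Let $\mbA$ consist of the following graphs, up to isomorphism:
\begin{itemize}
\item[(a)] $\mcK_{1,d+1}$;
\item[(b)] all connected graphs with $c_0(d+1)+1$ vertices and radius at most $r_0+1$;
\item[(c)] all connected graphs with maximum degree at most $d$ and at most $c_0(d+1)$ vertices that have a
vertex $v$ which is not good, although all vertices within distance $r_0$ of $v$ have degree $d$.
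\end{itemize}
Put $\rho_1=1+d/2$ and $\rho_0=\rho_1-\lambda/\big(2c_0(d+1)\big)$. The upper bound in (i) follows from (a).

Suppose that $M$ halts, and take an action on $X$ in which all points pass and no generator has a fixed point.
Take a copy $U_x$ of $\mcB$ for each $x\in X$, and join $a_i(U_x)$ to all of $B_i(U_{g_ix})$, for all $x$ and $i$.
The resulting graph is $d$-regular, its blocks are the sets $U_x$, and all its vertices are good.
Each block has edges to at most $2p$ others, so a ball of radius $r_0+1$ has at most $c_0(d+1)$ vertices.
This excludes (a) and (b). A subgraph as in (c) would contain all edges at the vertices within distance $r_0$ of $v$,
and then $v$ would be good in the subgraph. So the graph is $\mbA$-free, and (i) is proved.

Suppose that $M$ does not halt and that $\mcY$ is $\mbA$-free with $k$ vertices.
Extend each $g_i$ to a permutation of the blocks. Good blocks pass the test in this action, so at most $(1-\lambda)k$
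vertices are good. By (b), balls of radius $r_0+1$ have at most $c_0(d+1)$ vertices.
By (c), applied to such a ball, every vertex that is not good is within distance $r_0$ of a vertex of degree less than $d$.
Hence at least $\lambda k/\big(c_0(d+1)\big)$ vertices have degree less than $d$, which gives (ii).

It remains to choose $d$ and $L$. We have $\rho_1+\rho_0\geq d+1$, so $\rho_1^2-\rho_0^2\geq\lambda/(2c_0)$, and this bound does
not depend on $d$. By Weyl's theorem \cite{Weyl}, the values at the integers of a polynomial with irrational leading
coefficient are equidistributed modulo 1. So for infinitely many $d$ the fractional part of $(1+d/2)^2/\log2$ lies strictly
between $0$ and $\lambda/(2c_0)$. For such $d$, (\ref{straddle}) holds with $L-1$ equal to the integer part.
A search through all pairs $(d,L)$ therefore finds a suitable one.
\end{proof}

\section{The forbidden graph}\label{forbidden}

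\noindent
We first list a number of configurations that we want to exclude from a partitioned graph, and then combine them
into a single graph $\mcH$.

\begin{assump}
From now on we fix $M$ and the objects given by Lemma~\ref{gap}. We put
$$l=2L,\qquad s=2l+d+1,\qquad m=\frac nl,\qquad k_*=\sqrt{\frac{m}{(L-1)\log2}},$$
and $\kappa_i=\big(\rho_i^2/((L-1)\log2)\big)^{1/4}$ for $i=0,1$. Then $\kappa_0<1<\kappa_1$.
We let $(\rho,\kappa)=(\rho_1,\kappa_1)$ if $M$ halts and $(\rho,\kappa)=(\rho_0,\kappa_0)$ otherwise.
The construction of $\mcH$ does not use $\rho$ or $\kappa$.
\end{assump}

\begin{defin}
The set $\mbF$ consists of the following bipartite graphs:
\begin{itemize}
\item[(F1)] the tree with two adjacent vertices of degree 4 and six leaves;
\item[(F2)] the tree in which a vertex of degree 3 is adjacent to three vertices of degree 4, and the remaining nine
vertices are leaves;
\item[(F3)] for each $\mcA\in\mbA$, the graph obtained by subdividing every edge of $\mcA$ once and attaching four new
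leaves to each original vertex.
\end{itemize}
\end{defin}

\begin{defin}
A {\em pattern} is one of the following graphs, together with the indicated (improper) colouring of its vertices by
colours from $[l]$:
\begin{itemize}
\item[(Q1)] for each $\mcF\in\mbF$, $s$ disjoint copies of $\mcF$, all of colour 1;
\item[(Q2)] $s$ disjoint copies of the graph formed by a cherry of colour 1 completely joined to a cherry of colour 2;
\item[(Q3)] for each $i\in[l]$, the disjoint union of one cherry of colour $i$ and, for every $j\leq L+1$, of $s$ edges with
both ends of colour $j$;
\item[(Q4)] the disjoint union of $s$ cherries of colour $j$ for every $j\leq L$, together with one more vertex, of colour 1,
which is adjacent to all $Ls$ centres.
\end{itemize}
Let $q$ be the largest number of vertices in a pattern, and note that $q\geq2l$.
For a coloured graph $\mcQ$, we form $\mcQ^+(h)$ by adding $h$ new vertices of each colour and joining every new vertex to all
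vertices, old or new, of the other colours.
\end{defin}

\noindent
Every pattern contains a monochromatic cherry and has chromatic number at most 4.
The next construction is a blown-up version of the gadgets familiar from hardness proofs for graph colouring.

\begin{lem}\label{construction}
One can compute a graph $\mcH$, with $h$ vertices say, that has the following properties.
\begin{itemize}
\item[(i)] $\mcH$ is isomorphic to a subgraph of $\mcQ^+(h)$ for every pattern $\mcQ$.
\item[(ii)] Suppose that $\mcG$ contains $\mcH$ and has a partition in which no part contains $\mcK_{4,4}$.
Then, after renumbering the parts, there are a copy in $\mcG$ of some pattern and sets $T_i\subseteq V_i$ of size 4, such that for
each $i\in[l]$ every vertex of the copy whose colour is not $i$ is adjacent to all of $T_i$.
\end{itemize}
\end{lem}

\begin{proof}
List the patterns as $\mcQ_1,\ldots,\mcQ_p$, repeating one if necessary to make $p$ odd.
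Let $\Gamma$ be the graph that consists of
\begin{itemize}
\item a clique $x_1,\ldots,x_l$;
\item a cycle $y_1,\ldots,y_p$, each vertex of which is adjacent to $x_3,\ldots,x_{l-1}$;
\item for $j\in[p]$ and $i\in[l]$, a vertex $z_{j,i}$ which is adjacent to $x_{i'}$ for all $i'\notin\{i,l\}$, and also to $y_j$ if $i\neq l$.
\end{itemize}
Replace each vertex of $\Gamma$ by an independent set of size $3l+1$, called its {\em class}, and join the classes of adjacent
vertices completely. Add disjoint copies of $\mcQ_1,\ldots,\mcQ_p$. Finally, for all $j$ and $i$, join the class of $z_{j,i}$ to every vertex of
$\mcQ_j$ whose colour is not $i$. The result is $\mcH$.

(i) Fix $j$. Colour $x_i$ with $i$, colour $y_j$ with $l$, and colour the rest of the cycle alternately with 1 and 2.
Colour $z_{j,i}$ with $i$, and $z_{j',i}$ with $l$ for $j'\neq j$. This colouring of $\Gamma$ is proper, and we transfer it to the classes.
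Let $\mcQ_j$ keep its own colouring, and colour the other patterns properly with colours from $[l-1]$.
All monochromatic edges of $\mcH$ now belong to $\mcQ_j$, so $\mcH$ embeds in $\mcQ_j^+(h)$.

(ii) Assign to each vertex of $\Gamma$ a part that contains at least four vertices of its class.
Since no part contains $\mcK_{4,4}$, this is a proper colouring of $\Gamma$. Renumber the parts so that $x_i$ has colour $i$.
The odd cycle is coloured from $\{1,2,l\}$, so some $y_j$ has colour $l$. Then $z_{j,i}$ has colour $i$ for every $i$.
Take the copy of $\mcQ_j$, and let $T_i$ consist of four vertices of the class of $z_{j,i}$ that lie in $V_i$.
\end{proof}

\begin{defin}
An {\em option} of a graph $\mcY$ is a set of its vertices which is empty, a singleton or an edge.
A {\em hub graph} is a graph $\mcG$ with a partition, sets of {\em hubs} $K_i\subseteq V_i$ for $i\leq L$, and $\mbA$-free graphs $\mcY_i$ on $K_i$,
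such that
\begin{itemize}
\item[(a)] each of $V_{L+1},\ldots,V_l$ and $K_1\cup\ldots\cup K_L$ is an independent set of $\mcG$;
\item[(b)] for $i\leq L$, $\mcG$ induces a matching on $V_i\setminus K_i$;
\item[(c)] for $i\leq L$ and $x\in V_i\setminus K_i$, the neighbours of $x$ in $K_i$ form an option of $\mcY_i$.
\end{itemize}
\end{defin}

\begin{lem}\label{free}
All members of $\mbP(l,1)$ and all hub graphs are $\mcH$-free. The chromatic number of $\mcH$ is $l+1$.
\end{lem}

\begin{proof}
Suppose that a graph of either kind contains $\mcH$. In a hub graph, every vertex of inner degree at least 4 is a hub, and no two hubs
are adjacent. So in both cases no part contains $\mcK_{4,4}$, and Lemma~\ref{construction}~(ii) applies. We use its numbering of the parts.
Call a vertex of the pattern {\em misplaced} if it lies in some $V_i$ and its colour is not $i$. Such a vertex is adjacent to all of $T_i$, so its
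inner degree is at least 4. For a member of $\mbP(l,1)$ it follows that no vertex is misplaced. Then some part contains a cherry, a contradiction.

In a hub graph, misplaced vertices are hubs. If $V_i$ contains one, then the members of $T_i$ are not hubs and have at most two neighbours among the hubs of
$V_i$. So there are at most $2l$ misplaced vertices in all, and among any $s$ disjoint pieces of the pattern at least $d+1$ contain none.
We go through the patterns.

(Q1) Some part contains a member of $\mbF$, whose vertices of degree at least 4 are hubs. Now (F1) gives two adjacent hubs, (F2) gives a vertex adjacent to
three hubs of its own part, and (F3) gives a member of $\mbA$ inside one of the graphs $\mcY_i$. All three are impossible.

(Q2) Two different parts contain cherries that are completely joined. Each of them contains a hub, so two hubs are adjacent.

(Q3) At least $L+1$ parts contain an edge, contradicting (a).

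(Q4) Each of $V_1,\ldots,V_L$ contains an edge, so these are the parts in which hubs may occur. The additional vertex $a$ lies in $V_1$ or is a hub,
so it lies in $V_j$ for some $j\leq L$. It is adjacent to the centres of $d+1$ disjoint cherries in $V_j$. Thus $a$ is a hub and the centres are not.
By (b), each of these cherries has a hub at one end, and by (c) this hub is adjacent to $a$ in the auxiliary graph of the part.
That graph then contains $\mcK_{1,d+1}\in\mbA$, a contradiction.

Since $l$-partite graphs are $\mcH$-free, $\mcH$ is not $l$-colourable. It is $(l+1)$-colourable by Lemma~\ref{construction}~(i), applied to a pattern (Q1).
\end{proof}

\noindent
The number of pairs of vertices that lie in different parts of a partition of $[n]$ is
\begin{equation}\label{cross}
\Big(1-\frac1l\Big)\frac{n^2}{2}-\frac12\sum_{i=1}^l\big(|V_i|-m\big)^2 .
\end{equation}
We compare all our counts with
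$$Z_n=l^n\,2^{(1-1/l)n^2/2}\,(m/e)^{n/2}.$$
Since $Lm=n/2$, the definitions of $k_*$ and $\kappa$ give
\begin{equation}\label{identity}
(m/e)^{Lm/2}\,(\rho k_*)^{Lm}\,e^{-Lm/2}=(m/e)^{n/2}\,\kappa^n .
\end{equation}

\begin{lem}\label{lower}
We have $|\mbP_n(l,1)|=Z_ne^{o(n)}$. If $M$ halts, then $|\Forb_n(\mcH)|\geq Z_n\kappa^ne^{o(n)}$.
\end{lem}

\begin{proof}
For the upper bound on $|\mbP_n(l,1)|$, sum over all partitions. By (\ref{cross}), those with $\big||V_i|-m\big|>n^{2/3}$ for some $i$ contribute $o(Z_n)$,
and each of the others contributes at most $l^{-n}Z_ne^{o(n)}$.

For the lower bounds we use the $l^ne^{o(n)}$ partitions whose parts differ in size by at most 1. Each carries $l^{-n}Z_ne^{o(n)}$ members of $\mbP_n(l,1)$.
If $M$ halts, take disjoint copies of the graph in Lemma~\ref{gap}~(i) to get an $\mbA$-free graph with $k=k_*+O(1)$ vertices and $1+\rho k$ options.
Place it on the first $k$ vertices of each of $V_1,\ldots,V_L$, and choose the matchings, the options and the permitted cross edges freely.
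The hubs forbid $\binom L2k^2$ cross edges, and $2^{-\binom L2k^2}=e^{-Lm/2+o(n)}$. By (\ref{identity}), each partition carries $l^{-n}Z_n\kappa^ne^{o(n)}$ hub graphs.

We must check that graphs are not counted too often. Call a graph {\em dense} for a partition if any two sets of size $n/\log n$ in different parts span a
$\mcK_{4,4}$. Two given sets contain $\Omega(n^2/\log^2n)$ edge disjoint potential copies of $\mcK_{4,4}$ that avoid the hubs, and there are at most $4^n$ pairs of sets.
So in both counts a proportion $1-o(1)$ of the graphs are dense, and we keep only these.
Suppose that $\mcG$ is dense for $V_1,\ldots,V_l$ and is also counted for $V_1',\ldots,V_l'$. No $V_j'$ contains $\mcK_{4,4}$, so each $V'_j$ meets at most one $V_i$ in
$n/\log n$ or more vertices. On the other hand, each $V_i$ meets some $V_j'$ in that many vertices. Hence, up to renumbering, the two partitions differ in at most
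$l^2n/\log n$ vertices. So $\mcG$ is counted at most $e^{o(n)}$ times.
\end{proof}

\section{Decompositions}\label{decompositions}

\noindent
In this section we show that almost every $\mcH$-free graph has a partition in which the patterns are absent outside a small set of vertices.
The starting point is the main theorem of \cite{BBS}. The minimal graphs $\mcF$ in its statement form what is called the decomposition family of $\mcH$.

\begin{fact}\label{bbs}\cite{BBS}
Let $\mcH$ have chromatic number $l+1\geq3$. There is a constant $h_0$ such that almost every $\mcH$-free graph has the following property.
After deleting at most $h_0$ vertices, the others can be divided into $l$ parts, none of which contains a graph $\mcF$ such that, with all vertices of $\mcF$ given the
same colour, $\mcH$ embeds in $\mcF^+(h')$ for some $h'$.
\end{fact}

\noindent
By Lemma~\ref{construction}~(i), $s$ disjoint copies of the tree (F1) form such a graph $\mcF$. A graph that omits a fixed forest has $O(n)$ edges.
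So there is a constant $C$ such that almost every $\mcG\in\Forb_n(\mcH)$ has a partition with at most $Cn$ inner edges.

\begin{assump}
For each $\mcG\in\Forb_n(\mcH)$ we fix a partition with as few inner edges as possible. Then every vertex has at least as many neighbours in each other part as in its own.
We put $\gamma=2^{-q-2}/l$ and $c=\gamma/(4l)$. We let $\eps>0$ be a small constant and put $\beta=-\eps\log\eps-(1-\eps)\log(1-\eps)$, so that $[n]$ has at most $e^{\beta n}$
subsets of size at most $\eps n$. We assume that $\eps<1/(2l)$ and $q\beta<c/3$, and we will make $\eps$ smaller when needed.
A family of $\mcH$-free graphs on $[n]$ is {\em negligible} if its size is $o(|\Forb_n(\mcH)|)$.
\end{assump}

\begin{defin}
A graph $\mcG\in\Forb_n(\mcH)$ is {\em normal} if it has at most $Cn$ inner edges and the following hold.
\begin{itemize}
\item[(N1)] $\big||V_i|-m\big|\leq n^{2/3}$ for all $i$.
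\item[(N2)] Any sets $A_i\subseteq V_i$, $i\in[l]$, of size at least $2^{-q-2}\eps n$ have subsets of size $h$ that are pairwise completely joined.
\item[(N3)] For every $j$ and every $A\subseteq V_j$ with $|A|\geq\eps n$ there is a set $E_A$ of at most $q\log^2n$ vertices such that each set of at most $q$ vertices
outside $V_j\cup E_A$ has at least $2^{-q-1}|A|$ common neighbours in $A$.
\item[(N4)] Given $\nu$ disjoint cherries in one part and $\nu'$ disjoint cherries in another, where $\nu\nu'\geq n\log^2n$, some cherry of the first family is
completely joined to some cherry of the second.
\end{itemize}
\end{defin}

\begin{lem}\label{normal}
Almost all $\mcH$-free graphs are normal.
\end{lem}

\begin{proof}
There are $e^{O(n\log n)}$ ways to choose a partition and at most $Cn$ inner edges, while $|\Forb_n(\mcH)|\geq2^{(1-1/l)n^2/2-O(1)}$.
So (N1) follows from (\ref{cross}). For the other properties, fix the partition and the inner graph, and include each cross edge independently with probability $1/2$.
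It suffices to show that each property fails with probability $e^{-\omega(n\log n)}$.

For (N2), given sets $A_i$ span $\Omega(n^2)$ edge disjoint potential copies of the complete $l$-partite graph with parts of size $h$, as a greedy choice shows.
All of them are absent with probability $e^{-\Omega(n^2)}$, and there are at most $2^n$ choices of the sets.

For (N3), fix $A$ and let $E_A$ be the union of a maximal family of disjoint sets outside $V_j$ that have at most $q$ elements and too few common neighbours in $A$.
By Chernoff's bound a given set has too few with probability $e^{-\Omega(n)}$, and these events are independent for disjoint sets.
So the probability that for some $A$ the family has at least $\log^2n$ members is at most $2^nn^{O(\log^2n)}e^{-\Omega(n\log^2n)}$.

For (N4), there are $e^{O(n\log n)}$ pairs of families, and each pair fails with probability at most $(1-2^{-9})^{n\log^2n}$.
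\end{proof}

\begin{defin}
Let $\mcG$ be normal. A set $S$ with $1\leq|S|\leq q$ is {\em poor}, with {\em target} $j$, if it is disjoint from $V_j$ and has fewer than $\gamma n$ common neighbours in $V_j$.
We fix a maximal family of disjoint poor sets, with a target for each. We denote their number by $t$ and their union by $E$.
A copy of a pattern in $\mcG$ is {\em well placed} if, for some permutation $\sigma$ of $[l]$, its vertices of colour $i$ lie in $V_{\sigma(i)}$ for every $i$.
\end{defin}

\noindent
By (N3), a poor set with target $j$ meets $E_{V_j}$. Hence $|E|=O(\log^2n)$.

\begin{lem}\label{nopattern}
Let $\mcG$ be normal.\\
(i) $\mcG-E$ contains no well placed copy of a pattern.\\
(ii) Suppose that the vertex $a$ has inner degree at least $\eps n$. Then there is a set $E_a$ of $O(\log^2n)$ vertices, with $a\notin E_a$, such that
$\mcG-E_a$ contains no copy of a pattern that is well placed, even if $a$ is exempted from the condition on colours.
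\end{lem}

\begin{proof}
(i) Let $S$ be the vertex set of such a copy of $\mcQ$. No subset of $S$ is poor, by the maximality of the family. So for each $j$ the set $S\setminus V_j$ has at least $\gamma n-q$ common
neighbours in $V_j\setminus S$. Applying (N2) to these sets, we find $\mcQ^+(h)$ in $\mcG$. This contradicts Lemma~\ref{construction}~(i).

(ii) Let $A_j$ be the set of neighbours of $a$ in $V_j$. By the choice of the partition, $|A_j|\geq\eps n$ for all $j$. Put $E_a=\bigcup_jE_{A_j}\setminus\{a\}$.
If $S$ is the vertex set of a copy as described, then by (N3) the set $S\setminus(V_j\cup\{a\})$ has at least $2^{-q-1}\eps n-q$ common neighbours in $A_j\setminus S$.
These are all adjacent to $a$ as well, and we conclude as in (i).
\end{proof}

\begin{observation}\label{howtocount}
We count normal graphs by choosing first the partition, then the inner graph, and then the cross edges. The number of choices in the last step is at most
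$2^{(1-1/l)n^2/2}$ times the probability that random cross edges satisfy whatever conditions we know to be necessary. We use three estimates.

(a) The $t$ poor sets and their targets can be chosen in at most $(ln^q)^t$ ways. For a given choice, they are poor with probability at most $e^{-ctn}$, and this event depends only on the
cross edges that meet $E$. Indeed, the number of common neighbours of a set in its target part is binomial with mean at least $2\gamma n$, so the set is poor with probability at most $e^{-\gamma n/4}$.
At least $t/l$ of the sets have the same target, and for these the events are independent.

(b) As there are at most $Cn$ inner edges, those that meet a given set of $O(\log^2n)$ vertices can be chosen in $e^{O(n\log\log n)}=n^{o(n)}$ ways.
If all inner degrees are less than $\eps n$, there are at most $e^{\beta n}$ ways for each vertex of the set.

(c) Let $\eta>0$ be fixed. By Lemma~\ref{lower}, a family of size at most $Z_ne^{-\eta n}$ is negligible. In particular, a family of normal graphs is negligible if for each partition there are at most
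$n^{(L-\eta)m}$ possible inner graphs.
\end{observation}

\section{Counting $\mcH$-free graphs}\label{counting}

\noindent
We say that a normal graph $\mcG$ has {\em type I} if no part of $\mcG-E$ contains a cherry, and {\em type II} otherwise.
We show that type I essentially consists of $\mbP_n(l,1)$, and that graphs of type II are hardly more numerous than $Z_n\kappa^n$.

\begin{lem}\label{typeone}
The graphs of type I that are not in $\mbP_n(l,1)$ form a negligible family.
\end{lem}

\begin{proof}
Each part of $\mcG-E$ induces a matching. If one of these has fewer than $\log^3n$ edges, then by Observation~\ref{howtocount}~(b) there are at most $n^{(l-1)m/2+o(n)}=n^{(L-1/2)m+o(n)}$ possible inner graphs.
These graphs are negligible, so assume that all $l$ matchings have at least $\log^3n$ edges.

Suppose that a vertex $a$ has inner degree at least $\eps n$. Then we can choose a cherry with centre $a$ in the part of $a$, and $s$ further edges in each of $V_1,\ldots,V_{L+1}$, all disjoint and avoiding $E_a$.
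This is a well placed pattern (Q3), contradicting Lemma~\ref{nopattern}~(ii). So all inner degrees are less than $\eps n$.

If $t=0$, then $\mcG\in\mbP_n(l,1)$. By Observation~\ref{howtocount}, the number of remaining graphs is at most
$$Z_ne^{o(n)}\sum_{t\geq1}\big(ln^q\,e^{q\beta n}\,e^{-cn}\big)^t\ \leq\ Z_ne^{-cn/2}.\qedhere$$
\end{proof}

\begin{lem}\label{cleaning}
There is a constant $b\geq1$, independent of $\eps$, with the following property. If $\mcG$ has type II, then there is a set $E'$ of at most $b$ vertices outside $E$ such that, after renumbering the parts,
the graphs $\mcG_i=\mcG[V_i\setminus(E\cup E')]$ satisfy:
\begin{itemize}
\item[(a)] $\mcG_i$ has no edges if $i>L$;
\item[(b)] each $\mcG_i$ is $\mbF$-free;
\item[(c)] if $i\neq j$, then no cherry of $\mcG_i$ is completely joined to a cherry of $\mcG_j$.
\end{itemize}
\end{lem}

\begin{proof}
We apply Lemma~\ref{nopattern}~(i). Some part of $\mcG-E$ contains a cherry, so by (Q3) at most $L$ parts of $\mcG-E$ contain $s+3$ disjoint edges.
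In each of the other parts, at most $2s+4$ vertices cover all edges, and we put them in $E'$.
By (Q1) and (Q2), a maximal family of disjoint copies of a given $\mcF\in\mbF$ in a given part of $\mcG-E$ has fewer than $s$ members, and so does a maximal family of disjoint completely joined pairs of cherries
in two given parts. We add the vertices of all these families to $E'$.
\end{proof}

\noindent
From now on we use this numbering of the parts, and we fix $E'$ for each graph of type II. The next lemma describes the graphs $\mcG_1,\ldots,\mcG_L$. Put $D=\lceil\log^2n\rceil$.

\begin{lem}\label{structure}
Let $\mcJ$ be an $\mbF$-free graph with at most $n$ vertices, and let $\nu$ be the largest number of disjoint cherries in $\mcJ$.
Let $K$ be the set of vertices of degree at least $D$. Let $R$ be the union of the components of $\mcJ-K$ with at least three vertices, and let $W$ be the set of remaining vertices.
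Let $\mcY$ be the graph on $K$ in which two vertices are adjacent if they have a common neighbour in $W$. Then:
\begin{itemize}
\item[(i)] $\mcJ$ has at most six times as many edges as vertices.
\item[(ii)] $K$ is independent in $\mcJ$, and every vertex has at most two neighbours in $K$.
\item[(iii)] The members of $K$ have pairwise disjoint sets of $\lfloor D/2\rfloor$ neighbours each. Moreover, $|K|\leq\nu$ and $|R|\leq3\nu D^2$.
\item[(iv)] $\mcY$ is $\mbA$-free, so it has at most $1+\rho|K|$ options.
\end{itemize}
\end{lem}

\begin{proof}
If (i) fails, then some subgraph has minimum degree at least 7 and so contains the tree (F1), which has eight vertices.
Since $D\to\infty$, we can always attach a bounded number of new leaves to vertices in $K$. So (ii) follows from the absence of (F1) and (F2).
By (ii), any $k$ members of $K$ have at least $Dk/2$ neighbours, and Hall's theorem gives the disjoint sets in (iii). They show that $|K|\leq\nu$.
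Every vertex of $R$ lies in a cherry of $\mcJ-K$, and is therefore within distance 2, in $\mcJ-K$, of a fixed maximal family of disjoint cherries of $\mcJ-K$. This gives the bound on $|R|$.
By (ii), different edges of $\mcY$ come from different vertices of $W$. So a member of $\mbA$ in $\mcY$ would give a graph (F3) in $\mcJ$. The last claim follows from Lemma~\ref{gap}.
\end{proof}

\noindent
We call the members of $K$ {\em hubs}. We fix a choice of the sets in (iii) and call their members {\em private neighbours}.
The {\em frame} of $\mcJ$ consists of $K$, $R$, $\mcY$ and the edges that meet $R$.
The graph $\mcJ$ is determined by its frame, a matching on $W$, and an option of $\mcY$ for each vertex of $W$.
Vertices of $R$ have degree less than $D$, and $\mcY$ has maximum degree at most $d$.
Hence, on a given vertex set, the graphs with $\nu\leq n^{0.9}$ have only $n^{O(n^{0.9}D^3)}=e^{o(n)}$ frames, and for these graphs $|K|+|R|=o(n)$.

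For $\mcJ=\mcG_i$ we write $\nu_i$, $K_i$, $R_i$, $W_i$ and $\mcY_i$, and we put $k_i=|K_i|$. By (N4) and Lemma~\ref{cleaning}~(c),
\begin{equation}\label{product}
\nu_i\nu_j<n\log^2n\qquad\text{for }i\neq j.
\end{equation}

\begin{defin}
Let $\mbR_n$ be the set of graphs of type II in which $\nu_i\leq n^{0.9}$ for all $i\leq L$ and all inner degrees are less than $\eps n$.
\end{defin}

\begin{lem}\label{reduction}
The graphs of type II that are not in $\mbR_n$ form a negligible family.
\end{lem}

\begin{proof}
There are $n^{o(n)}$ choices for $E$, $E'$, the inner edges that meet them, and the numbers $\nu_i$. So by Observation~\ref{howtocount}~(c) we may discard every case in which
$(\mcG_1,\ldots,\mcG_L)$ has at most $n^{(L-\eta)m+o(n)}$ possible values, for a fixed $\eta>0$.
Define $\theta_i$ by $1+\nu_i=n^{\theta_i}$. By (\ref{product}), $\theta_i+\theta_j\leq1+o(1)$ for $i\neq j$. Hence any $L'\geq2$ of the $\theta_i$ have sum at most $L'/2+o(1)$.
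If $\nu_i\leq n^{0.9}$, then counting frames, matchings and options shows that $\mcG_i$ has at most
\begin{equation}\label{crude}
n^{(1/2+\theta_i)m+o(n)}
\end{equation}
possible values.

Suppose that $\nu_j>n^{0.9}$ for some $j$. By Lemma~\ref{structure}~(i), $\mcG_j$ has at most $n^{6m+o(n)}$ values, while $\theta_i\leq0.1+o(1)$ for $i\neq j$.
Since $6+0.6(L-1)\leq L-2$, we may discard this case. So (\ref{crude}) holds for all $i\leq L$, and the product of these bounds is at most $n^{Lm+o(n)}$.
If some $\theta_j<1/4$, then $\sum_i\theta_i\leq L/2-1/4+o(1)$, and we discard this case too.

Call $\mcG_j$ {\em spread} if every set of at least $\eps n/2$ of its vertices contains the centres of $\log^3n$ disjoint cherries of $\mcG_j$.
Suppose that $j\leq L$ and that a set $X$ witnesses that $\mcG_j$ is not spread. Let $X'$ be the union of a maximal family of disjoint cherries with centres in $X$.
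Then $|X'|\leq3\log^3n$, and every vertex of $X\setminus X'$ has at most one neighbour in $\mcG_j-X'$.
All but $o(n)$ vertices of $X$ lie in $W_j\setminus X'$ and are not matched to a vertex of $X'$. Each of these is unmatched or has its option contained in $X'$.
So at least $\eps n/7$ vertices of $W_j$ are unmatched, or at least $\eps n/7$ have their options in $X'$.
These vertices and $X'$ can be specified in $e^{O(n)}$ ways. In the first case the bound (\ref{crude}) for $\mcG_j$ improves by a factor $n^{-\eps n/14}$.
In the second it improves by a factor $n^{-\theta_j\eps n/7}\leq n^{-\eps n/28}$. We may therefore assume that $\mcG_1,\ldots,\mcG_L$ are all spread.

Now suppose that a vertex $a$ has inner degree at least $\eps n$. Then $a$ has at least $\eps n/2$ neighbours in each of $\mcG_1,\ldots,\mcG_L$.
In each of these graphs we can choose $s$ disjoint cherries that avoid $E_a\cup\{a\}$ and whose centres are adjacent to $a$.
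Together with $a$ they form a pattern (Q4), contradicting Lemma~\ref{nopattern}~(ii).
\end{proof}

\begin{defin}
The {\em outline} of $\mcG\in\mbR_n$ consists of its partition, the $t$ poor sets with their targets, the set $E'$, the inner edges that meet $E\cup E'$, and the frames of $\mcG_1,\ldots,\mcG_L$.
For an outline we put $x_i=k_i+1/\rho$ and
$$\Psi=\sum_{i<j\leq L}f\big(x_ix_j/k_*^2\big),\qquad\text{where } f(y)=y-1-\log y\geq0.$$
\end{defin}

\begin{lem}\label{maincount}
(i) There are at most $l^ne^{b\beta n+ctn/2+o(n)}$ outlines with a given value of $t$.\\
(ii) The number of members of $\mbR_n$ with a given outline is at most
$$l^{-n}Z_n\,\kappa^n\exp\Big(-ctn-\frac{\Psi m}{L-1}+o(n)\Big).$$
The terms $o(n)$ are uniform, and consequently $|\mbR_n|\leq Z_n\kappa^ne^{b\beta n+o(n)}$.
\end{lem}

\begin{proof}
Part (i) follows from Observation~\ref{howtocount}, the bound on the number of frames, and $q\beta<c/3$. We prove (ii) in two steps.

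{\em Step 1: the inner graph.} It remains to choose a matching on each $W_i$ and an option for each vertex of $W_i$. As $1+\rho k_i=\rho x_i$ and $|W_i|\leq m+n^{2/3}$, the number of choices is at most
\begin{equation}\label{stepone}
(m/e)^{Lm/2}\,e^{o(n)}\prod_{i\leq L}(\rho x_i)^m.
\end{equation}

{\em Step 2: the cross edges.} Fix an inner graph that occurs with this outline, and choose the cross edges at random. Let $u\in K_i$ and $v\in K_j$, where $i<j\leq L$.
The private neighbours of $u$ give $\lfloor D/4\rfloor$ cherries with centre $u$ that are otherwise disjoint, and similarly for $v$. Pair the cherries at $u$ with those at $v$.
By Lemma~\ref{cleaning}~(c), no pair is completely joined. Being completely joined requires the edge $uv$ and eight more edges, and the latter are different for different pairs.
So the probability that no pair is completely joined is at most
$$\tfrac12+(1-2^{-8})^{\lfloor D/4\rfloor}=\tfrac12+e^{-\Omega(\log^2n)}.$$
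For different $(u,v)$ these events depend on disjoint sets of edges, none of which meets $E$. They are therefore independent of each other and of the event in Observation~\ref{howtocount}~(a).
By (\ref{product}) there are $O(n\log^2n)$ pairs $(u,v)$, and $\sum_{i<j}k_ik_j=\sum_{i<j}x_ix_j-o(n)$ because $k_i\leq n^{0.9}$. So all these events occur with probability at most
\begin{equation}\label{steptwo}
e^{-ctn+o(n)}\prod_{i<j\leq L}2^{-x_ix_j}.
\end{equation}

Put $y_{ij}=x_ix_j/k_*^2$. Then $2^{-x_ix_j}=e^{-my_{ij}/(L-1)}$ and $\prod_i(x_i/k_*)^m=\prod_{i<j}y_{ij}^{m/(L-1)}$. Hence
$$\prod_{i\leq L}(\rho x_i)^m\prod_{i<j\leq L}2^{-x_ix_j}=(\rho k_*)^{Lm}\,e^{-Lm/2}\,e^{-\Psi m/(L-1)}.$$
Multiplying (\ref{stepone}), (\ref{steptwo}) and $2^{(1-1/l)n^2/2}$, and using (\ref{identity}), we get (ii). Summing over the outlines gives the bound on $|\mbR_n|$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}~(i) and of the formula in (ii).}
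The algorithm was described in Sections~\ref{density} and~\ref{forbidden}, and Lemma~\ref{free} gives the chromatic number of $\mcH$ and the inclusion $\mbP(l,1)\subseteq\Forb(\mcH)$.
By Lemmas~\ref{normal}, \ref{typeone} and~\ref{reduction}, almost all $\mcH$-free graphs lie in $\mbP_n(l,1)\cup\mbR_n$.

If $M$ does not halt, then $\kappa<1$. Choose $\eps$ so small that $\kappa e^{b\beta}<1$. By Lemma~\ref{maincount}, $\mbR_n$ is negligible.
So $|\mbP_n(l,1)|\big/|\Forb_n(\mcH)|\to1$, and Theorem~\ref{koponen} gives the zero-one law.

If $M$ halts, then $\kappa=\kappa_1>1$, and $|\Forb_n(\mcH)|\leq Z_n\kappa^ne^{b\beta n+o(n)}$ for every small $\eps$. Since $\beta\to0$ as $\eps\to0$, Lemma~\ref{lower} gives
$|\Forb_n(\mcH)|=|\mbP_n(l,1)|\cdot\kappa_1^{\,n+o(n)}$. \hfill$\square$

\section{Extension properties}\label{extension}

\noindent
{\em In this section we assume that $M$ halts.} Our goal is to show that fixed formulas define sets of every bounded size, and all binary relations on sets of bounded size, in almost all $\mcH$-free graphs.
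We do not know the exact structure of these graphs. It is enough that the upper and lower bounds for their number agree up to a small exponential factor.

\begin{observation}\label{principle}
By Lemma~\ref{lower}, $|\Forb_n(\mcH)|\geq Z_n\kappa^ne^{o(n)}$ with $\kappa>1$, so almost all $\mcH$-free graphs lie in $\mbR_n$.
Suppose that for some subfamily of $\mbR_n$ the count in Lemma~\ref{maincount} gains a factor $e^{-\eta n}$, where $\eta>0$ does not depend on $\eps$.
Then that subfamily is negligible as soon as $\eps$ is so small that $b\beta<\eta$.

This applies to the graphs with $t\geq1$. It also applies to the graphs in which some $x_i$ lies outside $[k_*/2,2k_*]$. Indeed, for distinct $i,j,j'$ we have
$x_i^2/k_*^2=y_{ij}y_{ij'}/y_{jj'}$, so in these graphs $\Psi$ is bounded away from 0. Hence we may restrict attention to the graphs in $\mbR_n$ with
\begin{equation}\label{typical}
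t=0\qquad\text{and}\qquad k_*/3\leq k_i\leq2k_*\ \text{ for all }i\leq L.
\end{equation}
In particular, these graphs have no poor sets and $E=\emptyset$.
\end{observation}

\begin{defin}
Let $i\leq L$ and $u,v\in K_i$. Consider the set of ordered pairs $(w,w')$ of vertices of $\mcG_i$ such that $w\sim w'$, $w\sim u$ and $w'\sim v$.
We call it a {\em $J$-packet of $\mcG_i$} if it consists of exactly $J$ pairs, and their entries are $2J$ distinct vertices of $W_i$.
\end{defin}

\noindent
Note that the packets depend only on the inner graph and $E'$.

\begin{lem}\label{packets}
For every $J\geq1$ there is $\eta>0$ such that the following holds for all sufficiently small $\eps$. In almost all $\mcH$-free graphs, each of $\mcG_1,\mcG_2,\mcG_3$ has at least $\eta n$ pairwise disjoint
$J$-packets that contain no private neighbours.
\end{lem}

\begin{proof}
Fix $i\leq3$ and an outline that satisfies (\ref{typical}), and make the choices of Step~1 in the proof of Lemma~\ref{maincount} uniformly at random.
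There are at most $n^{m/4}e^{O(n)}$ matchings on $W_i$ with fewer than $m/4$ edges, which is a proportion $n^{-\Omega(n)}$ of all of them. So we may fix a matching with between $m/4$ and $m$ edges.
The options of the vertices of $W_i$ are independent and uniform. The graph $\mcY_i$ has $\Theta(\sqrt n)$ options, and each hub belongs to between 1 and $d+1$ of them.

Let $(u,v)$ be an ordered pair of distinct hubs that are not adjacent in $\mcY_i$. There are $\Omega(n)$ such pairs. No option contains both $u$ and $v$.
The number of matching edges with one end adjacent to $u$ and the other adjacent to $v$ is binomial, with $\Theta(n)$ trials and success probability $\Theta(1/n)$.
So it equals $J$ with probability bounded away from 0. If $N$ counts the pairs $(u,v)$ for which this happens, then the expectation of $N$ is at least $2\eta_1n$, where $\eta_1>0$ depends only on $M$ and $J$.
A matching edge contributes to at most eight pairs $(u,v)$, so changing one option changes $N$ by at most 16.
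By the bounded differences inequality \cite{McD}, $N<\eta_1n$ with probability at most $e^{-\eta_1^2n/128}$. By Observation~\ref{principle}, we may assume that $N\geq\eta_1n$.

Suppose that $w\sim w'$, $w\sim u$ and $w'\sim v$ in $\mcG_i$. Then $w$ and $w'$ are not hubs, since $K_i$ is independent. So they lie both in $W_i$ or both in $R_i$.
The second case occurs for at most $8D|R_i|=o(n)$ pairs $(u,v)$. Every other pair counted by $N$ gives a $J$-packet.
Each vertex of $W_i$ belongs to the packets of at most eight pairs, and there are $O(D\sqrt n)=o(n)$ private neighbours. A greedy choice now proves the lemma with $\eta=\eta_1/(32J)$.
\end{proof}

\begin{defin}
Let $\bar z$ be a tuple of $2(l-1)$ variables, let $\bar y$ be a tuple of $b$ variables, and write $\bar p=(\bar z,\bar y,u,v)$.
Let $\Lambda(w)$ be the formula, with parameters $\bar z$ and $\bar y$, which says that $w$ is not an entry of $\bar y$ and that at most $b+3$ neighbours of $w$ are adjacent to all entries of $\bar z$. Define
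\begin{align*}
\xi(w,w';\bar p)&:\quad \Lambda(w)\wedge\Lambda(w')\wedge w\sim w'\wedge w\sim u\wedge w'\sim v,\\
\xi_1(w;\bar p)&:\quad \exists w'\ \xi(w,w';\bar p),\\
\xi_2(x,x';\bar p_1,\bar p_2,\bar p_3)&:\quad \bigvee_{i=1}^3\exists w\,\exists w'\ \big(\xi(w,w';\bar p_i)\wedge w\sim x\wedge w'\sim x'\big).
\end{align*}
A graph has the {\em $j$-extension property} if
\begin{itemize}
\item[(a)] for some parameters, $\xi_1$ defines a set with exactly $j$ elements, and
\item[(b)] for every set $A$ of at most $j$ vertices and every $P\subseteq A^2$, there are parameters for which the restriction to $A^2$ of the relation defined by $\xi_2$ is $P$.
\end{itemize}
\end{defin}

\begin{lem}\label{definable}
Let $\eps$ be sufficiently small and let $\mcG\in\mbR_n$ satisfy (\ref{typical}). Then every packet of $\mcG_i$, $i\leq L$, is defined in $\mcG$ by $\xi$ with suitable parameters.
\end{lem}

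\begin{proof}
For each $j\neq i$ choose $z_j\in V_j$ with inner degree at most $b+3$. Any vertex of $W_j$ will do if $j\leq L$, and any vertex of $V_j\setminus E'$ if $j>L$.
At most $(b+3)\eps n<|V_j|-1$ vertices of $V_j$ have a common neighbour with $z_j$ inside $V_j$. Let $z_j'\neq z_j$ be a vertex of $V_j$ that has none.
Let $\bar z$ list all $z_j$ and $z_j'$. Then all common neighbours of $\bar z$ lie in $V_i$.
Let $\bar y$ list $E'$, filled up with vertices outside $V_i$.

If $w\notin V_i$, then $w$ and $\bar z$ have at least $\gamma n$ common neighbours in $V_i$, as $q\geq2l$ and there are no poor sets. So $\Lambda(w)$ fails.
It also fails for $w\in E'$. If $w\in W_i$, then $w$ has inner degree at most $b+3$, so $\Lambda(w)$ holds.
Thus $\Lambda$ defines a set of vertices of $\mcG_i$ that includes $W_i$. If $u$ and $v$ are the hubs of the packet, then $\xi$ defines the packet.
\end{proof}

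\begin{theor}\label{extensiontheorem}
If $M$ halts, then for every $j\geq1$ almost all $\mcH$-free graphs have the $j$-extension property.
\end{theor}

\begin{proof}
Condition (a) follows from Lemmas~\ref{packets} and~\ref{definable} with $J=j$.
For (b), apply Lemma~\ref{packets} with $J=j^2$ and take $\eps<\eta/(3j)$. Fix an outline that satisfies (\ref{typical}) and an inner graph with the packets given by that lemma, and choose the cross edges at random.

Let $|A|\leq j$ and $P\subseteq A^2$. For $i\leq3$ put $P_i=P\cap(A\setminus V_i)^2$. Two vertices cannot meet three parts, so $P=P_1\cup P_2\cup P_3$.
Fix $i$, and list $P_i$ as $(a_1,a_1'),\ldots,(a_r,a_r')$, where $r\leq J$.
Call a packet $(w_1,w_1'),\ldots,(w_J,w_J')$ of $\mcG_i$ {\em right} if, for each $g\leq r$, the only neighbour of $w_g$ in $A$ is $a_g$ and the only neighbour of $w_g'$ in $A$ is $a_g'$, while its remaining vertices have no neighbours in $A$.
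If each of $\mcG_1,\mcG_2,\mcG_3$ has a right packet, then by Lemma~\ref{definable} the formula $\xi_2$ defines $P$ on $A$.

Inner degrees are less than $\eps n$. So at least $\eta n-j(\eps n+1)\geq\eta n/2$ of our disjoint packets in $\mcG_i$ contain no vertex of $A$ and no neighbour of $A\cap V_i$.
Each of them is right with probability at least $2^{-2Jj}$, independently of the others. These events concern only cross edges with an end in a packet.
The events in Step~2 of the proof of Lemma~\ref{maincount} concern only edges among hubs and private neighbours, so the two families of events are independent.
There are $O(n^j)$ choices of $A$, $P$ and $i$. Hence, for the graphs that violate (b), the count in Lemma~\ref{maincount} gains a factor
$$O(n^j)\,\big(1-2^{-2Jj}\big)^{\eta n/2}.$$
The exponential rate does not depend on $\eps$, so Observation~\ref{principle} completes the proof.
\end{proof}

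\section{Failure of the limit law}\label{failure}

\noindent
We now prove the remaining claim of Theorem~\ref{main}, which we restate.
\medskip

\noindent
{\bf Theorem~\ref{main}~(ii), second claim.} {\em If $M$ halts, then $\Forb(\mcH)$ has no limit law.}

\begin{proof}
Let $N(j)$ be the least $n\geq j$ such that at least three quarters of the graphs in $\Forb_n(\mcH)$ have the $j$-extension property.
By Theorem~\ref{extensiontheorem}, $N(j)$ exists for all $j$, and it can be computed by exhaustive search.

Consider a Turing machine $T$ with a one-way tape that runs forever in stages and marks the end of each stage by entering a special state.
Let $\tau_i$ be the time at which stage $i$ ends. The first stage lasts two steps. In stage $i+1$ the machine finds $\tau_i$ by simulating its own first $i$ stages, which the recursion theorem allows.
It then computes $n_i=N(\tau_i)$ and waits for $n_i$ further steps. Thus
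\begin{equation}\label{times}
2i\ \leq\ \tau_i\ \leq\ n_i\ <\ \tau_{i+1}.
\end{equation}
As in the usual proof of Trakhtenbrot's theorem \cite{EF}, there is a sentence $\alpha$, in a finite vocabulary of binary relation symbols, whose models of size $\tau\geq1$ are exactly the tables of the first $\tau$
configurations of $T$. The elements are linearly ordered and serve both as times and as tape positions. A fixed formula defines the set of times at which a stage ends, which we call the {\em marks}.
A model of size $\tau$ has exactly $i$ marks when $\tau_i\leq\tau<\tau_{i+1}$.

A {\em run} in a graph consists of parameters for $\xi_1$, and parameters for $\xi_2$ for each relation symbol of $\alpha$, such that the set defined by $\xi_1$ is nonempty and, with the restrictions of the
relations defined by $\xi_2$, is a model of $\alpha$. Being a run is a first-order property of the parameters. So there is a sentence $\varphi$ in the language of graphs which says that there is a run, with set of
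marks $X$, such that
\begin{itemize}
\item[(1)] for some parameters, $\xi_2$ restricted to $X^2$ is an involution of $X$ without fixed points, and
\item[(2)] for every run, with set of marks $X'$, there are parameters for which $\xi_2$ restricted to $X'\times X$ is an injective function from $X'$ to $X$.
\end{itemize}

Suppose that $\mcG\in\Forb_{n_i}(\mcH)$ has the $\tau_i$-extension property. Then $\mcG$ has a run of size $\tau_i$, which has exactly $i$ marks.
By (\ref{times}), no run in $\mcG$ has more than $i$ marks. If $\mcG\models\varphi$, then (2) forces $|X|=i$ and (1) shows that $i$ is even.
Conversely, if $i$ is even, take a run with $i$ marks. Since $|X\cup X'|\leq2i\leq\tau_i$, the extension property provides the relations required in (1) and (2), so $\mcG\models\varphi$.

The proportion of $\Forb_{n_i}(\mcH)$ that satisfies $\varphi$ is therefore at least $3/4$ for even $i$ and at most $1/4$ for odd $i$. As $n_i\to\infty$, it does not converge.
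\end{proof}

\noindent
{\bf Proof of Corollary~\ref{maincor}.}
For the graph $\mcH$ computed from $M$, each of the three properties of having a limit law, having a zero-one law, and lying almost entirely in $\mbP(l,1)$ holds for $\Forb(\mcH)$ exactly when $M$ does not halt.
The set of such machines is not recursively enumerable. This gives (i), (ii) and the first claim of (iii).
The limit in (iii) is $\kappa_1$ or 1 according to whether $M$ halts, and $\kappa_1>1$ is computable from $M$, so approximating the limit would decide halting.
For (iv), apply Theorem~\ref{main}, which is proved in ZFC, to a machine that searches for a contradiction in ZFC. \hfill$\square$

\begin{rem}
The chromatic number of our graph $\mcH$ depends on $M$, because $L$ is chosen to satisfy (\ref{straddle}).
We do not know whether the problem remains undecidable for graphs of a fixed chromatic number, and the method says nothing about bipartite $\mcH$.
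Also, in the halting case $\mcH$-free graphs typically have vertices of large inner degree, so $\mcH$ is not covered by \cite{HPS}.
The theorem leaves open whether there is an effective dividing line among the graphs with a colour-critical vertex.
\end{rem}

\end{document}
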